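# Local optimality of lattices among all sphere packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which lattices are locally optimal among periodic sphere packings. They are those for which a canonical subset of the minimal vectors, the *rigid core*, is perfect and eutactic. We prove that these lattices are also locally optimal among all packings, periodic or not, in a single neighbourhood. Passing to the core is necessary: a perfect, strongly eutactic lattice in dimension 12 can be deformed into denser 2-periodic packings. Two published theorems of Schürmann are therefore false as stated, and our criterion replaces them.

## 1. Introduction

Let $d\ge2$. A *packing* is a nonempty set $X\subset\mathbb R^d$ whose points have mutual distances at least 1. Except in the examples, $L$ is a lattice of minimum distance 1, with set of minimal vectors $M$ and covering radius $\mu$. We write $\langle S\rangle$ for the group generated by $S$, $B(p,\rho)$ for an open ball, and $\gamma_d$ for Hermite's constant.

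A finite set $S\subset\mathbb R^d$ is *perfect* if the matrices $vv^T$, $v\in S$, span the symmetric matrices. It is *eutactic* if $I=\sum_{v\in S}\alpha_vvv^T$ with all $\alpha_v>0$, and *strongly eutactic* if the $\alpha_v$ can be taken equal. Call $S$ *extreme* if it is perfect and eutactic. Equivalently, $I$ is interior to the cone generated by the $vv^T$. By Voronoi's theorem, $L$ is locally optimal among lattices ("extreme") if and only if $M$ is extreme [Ma].

Let $\Gamma\subset L$ have finite index. We say that $L$ is *$\Gamma$-extreme* if $\det G\ge1$ whenever $\{G(x+u(x)):x\in L\}$ is a packing, the matrix $G$ is sufficiently close to $I$, and $u:L/\Gamma\to\mathbb R^d$ is sufficiently small. It is *periodic extreme* if this holds for every $\Gamma$. Up to rescaling, this is [S10, Definition 8]. The neighbourhood may depend on $\Gamma$.

### Previous results

- Schürmann [S10, Theorem 10] states that perfect, strongly eutactic lattices are periodic extreme.
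- The strongest general statement is in [S13]: every extreme lattice is periodic extreme. That paper also shows that extreme *non-floating* lattices are isolated local optima for each fixed period. Floating means that some cosets of a sublattice can move relative to the others without lowering the minimum distance.
- Andreanov and Kallus [AK] show that a locally optimal 2-periodic packing either is optimal to first order or consists of two translates of an extreme lattice.
- Kallus and Kusner [KK] introduce local optimality among all packings ("strong extremality"). They show that it implies periodic extremality and establish it for double lattice packings of polygons. The uniform stability of [BBC] concerns bounded displacements, which cannot change the density.
- The best lattices in dimensions 2, 3, 8 and 24 are globally optimal, by Thue's theorem and [H, Vi, CKMRV]. See also the recent preprint [BBMB] on dimension 4.

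### New results

**Theorem 1.** *For $d=12$, $d=16$, every even $d\ge20$ and every $d\ge61$, some extreme lattice $L\subset\mathbb R^d$ is not periodic extreme. It belongs to a continuous family of 2-periodic sets $X_t$, $0\le t\le\frac14$, with $X_0=L$, whose sphere packing density is $(1-t^4/4)^{-1/2}$ times that of $L$. If $12\mid d$, then $L$ can be taken strongly eutactic.*

Thus [S10, Theorem 10] and its extension to all extreme lattices are false. The proof of [S10, Proposition 7], on which both depend, examines only straight lines in parameter space. Our improvement follows a parabola. The examples are floating, so they do not contradict the non-floating theorem of [S13].

**Definition.** A set $S\subset M$ is *rigid* if $\langle S\setminus H\rangle=\langle S\rangle$ for every linear hyperplane $H$. A union of rigid sets is rigid, so $M$ has a largest rigid subset $M_0$, possibly empty. We call it the *rigid core*.

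The core is found by *pruning*. Start with $S=M$. While some $H$ has $\langle S\setminus H\rangle\ne\langle S\rangle$, replace $S$ by the proper subset $S\cap\langle S\setminus H\rangle$. Every rigid subset of $S$ survives this step, so the process ends at $M_0$.

**Definition.** A packing $X$ is *$(\rho,\varepsilon)$-close to $L$* if for each $p\in X$ there is an orthogonal map $R_p$ with the following property: every point of $X$ or of $p+R_pL$ that lies in $B(p,\rho)$ is within distance $\varepsilon$ of the other set.

This is a version of the topology of [KK] for unlabelled point sets. No periodicity is assumed, and $R_p$ may drift over long distances.

**Theorem 2 (main theorem).** *The following are equivalent.*

*(a) $L$ is periodic extreme.*

*(b) $L$ is $\Gamma$-extreme for every sublattice $\Gamma$ of index at most $\gamma_d^{d/2}$.*

*(c) The rigid core $M_0$ is perfect and eutactic.*

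*(d) For every $\rho>2\mu$ there are $\varepsilon,C>0$ such that every packing $X$ that is $(\rho,\varepsilon)$-close to $L$ satisfies*
$$\#(X\cap B)\le\frac{\operatorname{vol}B}{\operatorname{covol}L}+Ct^{d-1}$$
*for every ball $B$ of radius $t\ge1$. In particular, the upper density of $X$ is at most that of $L$.*

*When these conditions hold, $\varepsilon$ can be chosen so that every periodic $X$ as in (d) with the same density as $L$ is a union of $[L:\langle M_0\rangle]$ translates of one congruent copy of $\langle M_0\rangle$.*

An extreme non-floating lattice has $M_0=M$ and $\langle M\rangle=L$ (Section 3). For this class, Theorem 2 replaces the period-dependent neighbourhoods of [S13] by one neighbourhood in the space of all packings. It also decides the floating case.

**Corollary 3.** *Conditions (a)–(d) hold for:*

- *all irreducible root lattices, and $D_d^+$ for even $d\ge8$;*
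- *$K_{12}$ and the laminated lattices $\Lambda_9,\Lambda_{15},\Lambda_{16},\Lambda_{19},\dots,\Lambda_{24}$;*
- *all extremal even unimodular lattices of dimension 32 or 48.*

The list contains every lattice individually named as periodic extreme in [S10]. It also contains $\Lambda_9$, now known to be the densest lattice in dimension 9 [DW].

The analysis of contact frameworks by characters is standard in rigidity theory; see [CSS]. Correcting local volumes by terms that sum to a boundary contribution is an idea used in [H, KK]. It is related to the null Lagrangian arguments of discrete elasticity [FT, CDKM].

## 2. Proof of Theorem 1

Take pairwise disjoint finite sets of symbols $A_1,A_2,A_3,Z_1,Z_2,Z_3$, with $|A_i|\ge2$ and $|Z_i|\ge1$. Put
$$P_1=Z_1\times A_2\times A_3,\qquad P_2=Z_2\times A_1\times A_3,\qquad P_3=Z_3\times A_1\times A_2,$$
and let $P$ be their union. A *word* is a subset of $P$ in which every symbol occurs an even number of times. The words form a binary linear code. Define
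$$L=\{x\in\mathbb Z^P:\text{ the set of odd coordinates of }x\text{ is a word}\}.$$

**Minimal vectors.** Counting symbols from $Z_i$ shows that a word meets each $P_i$ in an even number of points. No word has size 2. So the minimal vectors have squared length 4. They are the $\pm2e_i$ and the vectors with entries $\pm1$ on a word of size 4 and zeros elsewhere. All other nonzero vectors have squared length at least 6.

The words of size 4 that meet both $P_1$ and $P_2$ are exactly the sets
$$\{(z,b,c),(z,b,c'),(z',a,c),(z',a,c')\},\tag{1}$$
where $z\in Z_1$, $z'\in Z_2$, $a\in A_1$, $b\in A_2$, and $c\ne c'$ lie in $A_3$. By this and symmetry, two points in different $P_i$ lie in a common word of size 4.

The same is true of two points in one $P_i$. If they differ in at least two positions, add the two triples obtained by exchanging their entries in one such position. If they differ in one position, they share a symbol from some $A_j$. Add the two triples obtained by replacing it with one other symbol of $A_j$.

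**Extremality.** A symmetric matrix whose quadratic form vanishes on all minimal vectors has zero diagonal. Multiply the form by $x_ix_j$ and average over the sign patterns on a word of size 4 containing $i$ and $j$. This shows that the $(i,j)$ entry vanishes too. Hence $L$ is perfect.

The sum of $xx^T$ over the sign patterns on a word is diagonal. Give all these vectors a small equal weight, and complete the sum to $I$ with positive weights on the $\pm2e_i$. Hence $L$ is eutactic. If the $|A_i|$ are equal and the $|Z_i|$ are equal, every point of $P$ lies in equally many words of size 4, so $L$ is strongly eutactic.

**The deformation.** Fix $c_0\in A_3$. Let $\Gamma$ be the kernel of the homomorphism
$$\chi:L\to\mathbb Z/2,\qquad \chi(x)=\sum_{z\in Z_1,\ b\in A_2}x_{(z,b,c_0)}\bmod2.$$
Choose $i\in P_1$ containing $c_0$, and any $j\in P_2$ and $k\in P_3$. Every minimal vector $x$ satisfies
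$$x\in\Gamma\ \Rightarrow\ x_ix_j=0,\qquad\qquad x\notin\Gamma\ \Rightarrow\ x_k=0.\tag{2}$$
The first implication follows from (1), which also shows that $\Gamma$ has index 2. For the second, a word of size 4 meeting $P_3$ misses $P_1$ or $P_2$. In either case $c_0$ occurs an even number of times in its $P_1$ part.

For $0\le t\le\frac14$ put
$$Y_t=\Gamma\cup\big((L\setminus\Gamma)+te_k\big),\qquad Q_t(y)=|y|^2+t^2y_iy_j.$$
A difference of distinct points of $Y_t$ is either $y=x\in\Gamma\setminus\{0\}$, or $y=x\pm te_k$ with $x\in L\setminus\Gamma$. By (2):

- if $x\in\Gamma$ is minimal, then $Q_t(y)=4$;
- if $x\notin\Gamma$ is minimal, then $Q_t(y)=4+t^2+t^2x_ix_j\ge4$;
- if $x$ is not minimal, then $Q_t(y)\ge(1-t^2/2)(\sqrt6-t)^2>4$.

So $X_t=Q_t^{1/2}Y_t$ has minimum distance 2, as $L$ does. Since $\det Q_t=1-t^4/4$, its density is as claimed.

**Dimensions.** Write $z_i=|Z_i|$. The sizes $(|A_1|,|A_2|,|A_3|)=(2,2,2)$, $(2,2,3)$, $(2,3,5)$ give, respectively,
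$$d=4(z_1+z_2+z_3),\qquad d=6z_1+6z_2+4z_3,\qquad d=15z_1+10z_2+6z_3.$$
Every integer at least 30 is a nonnegative integer combination of 6, 10 and 15, so these cover the stated dimensions. The first family with $z_1=z_2=z_3$ is strongly eutactic. ∎

## 3. Proof of (d) ⇒ (a) ⇒ (b) ⇒ (c)

A packing $\{G(x+u(x))\}$ with $G-I$ and $u$ small is $(\rho,\varepsilon)$-close to $L$, with all $R_p=I$. Its density is that of $L$ divided by $\det G$. So (d) implies (a), and (a) trivially implies (b).

Suppose (c) fails. Prune $S_0=M$, writing
$$\Gamma_j=\langle S_{j-1}\setminus H_j\rangle,\qquad S_j=S_{j-1}\cap\Gamma_j,$$
and stop at the first $k\ge0$ for which $S_k$ is not extreme. With $\Gamma_0=L$, the groups $\Gamma_j$ decrease.

For $1\le j\le k$ the set $S_{j-1}$ is perfect, so it does not lie in a union of two hyperplanes. Thus $\Gamma_j$ contains $d$ independent unit vectors and has covolume at most 1. Since $\operatorname{covol}L\ge\gamma_d^{-d/2}$, we get $[L:\Gamma_k]\le\gamma_d^{d/2}$. This also holds if $k=0$.

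Let $n_j$ be a unit normal to $H_j$, and let $\phi_j:L/\Gamma_j\to\mathbb R$ be injective with $\phi_j(0)=0$. Put
$$f_0(x)=x,\qquad f_j(x)=f_{j-1}(x)+t_j\phi_j(x)n_j.$$
We choose arbitrarily small $t_j>0$ successively, so that:

1. $f_j(x+v)-f_j(x)=v$ for all $x\in L$ and $v\in S_j$;
2. $\inf\{|f_j(x+v)-f_j(x)|:x\in L,\ v\in L\setminus(S_j\cup\{0\})\}>1$.

Both properties hold for $j=0$. Property 1 persists because $S_j\subset\Gamma_j$. For $v\notin S_{j-1}$, property 2 persists if $t_j$ is small. If $v\in S_{j-1}\setminus S_j$, then $v\notin\Gamma_j$, and so $v\in H_j$. Therefore
$$|f_j(x+v)-f_j(x)|^2=1+t_j^2\big(\phi_j(x+v)-\phi_j(x)\big)^2>1,$$
and only finitely many such values occur. This completes the induction.

Since $S_k$ is not extreme, separation gives a symmetric matrix $Q\ne0$ with $v^TQv\ge0$ for $v\in S_k$ and $\operatorname{tr}Q\le0$. Put $G=(I+sQ)^{1/2}$ with $s>0$ small. By properties 1 and 2, $Gf_k(L)$ is a packing. The arithmetic–geometric mean inequality and $Q\ne0$ give $\det G<1$. So $L$ is not $\Gamma_k$-extreme, and (b) fails. ∎

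If $L$ is extreme and $M$ is not rigid, the motion $f_1$ shows that $L$ is floating. If $\langle M\rangle\ne L$, a coset of $\langle M\rangle$ can be moved freely by a small amount. This justifies the remark after Theorem 2.

Sections 4–6 prove (c) ⇒ (d) and the equality statement.

## 4. Labelling a packing that is close to a lattice

**Lemma 4.** *Given $\rho>2\mu$ and $r,\eta>0$, there is $\varepsilon>0$ such that every packing that is $(\rho,\varepsilon)$-close to $L$ is $(r,\eta)$-close to $L$.*

*Proof.* Otherwise there are $(\rho,1/n)$-close packings $X_n\ni0$ that fail the $(r,\eta)$ condition at 0. A subsequence converges locally to a packing $Y\ni0$. For each $y\in Y$, the set $Y$ coincides in $B(y,\rho)$ with $y+R_yL$ for some orthogonal $R_y$. We may assume $R_0=I$. It suffices to show $Y=L$, since then the $(r,\eta)$ condition holds at 0 for large $n$. We use the reflection argument for locally antipodal sets; compare [DM].

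Both $Y$ and $L$ contain $2y-z$ whenever they contain $y$ and $z$ with $|y-z|<\rho$. Suppose $z$ is a point of least norm that belongs to exactly one of them, say to $Z\in\{Y,L\}$. Then $|z|\ge\rho$.

Choose $\mu<\lambda<\rho/2$ and put $c=z-\lambda z/|z|$. In $B(z,\rho)$ the set $Z$ coincides with a congruent copy of $L$, so there is $y\in Z$ with $|y-c|\le\mu$. Then $|y-z|<\rho$, hence $2y-z\in Z$. Moreover
$$|y|\le|z|-\lambda+\mu<|z|,\qquad |2y-z|\le|z|-2\lambda+2\mu<|z|.$$
By minimality, $y$ and $2y-z$ belong to both sets. Reflecting in $y$ shows that $z$ does too, a contradiction. ∎

**Lemma 5.** *Given $\rho>2\mu$ and $r,\eta>0$, there is $\varepsilon>0$ with the following property. Every packing $X$ that is $(\rho,\varepsilon)$-close to $L$ admits a Lipschitz surjection $f:L\to X$ such that, for each $x\in L$, some orthogonal $R$ satisfies*
$$|f(x+z)-f(x)-Rz|\le\eta\qquad(z\in L,\ |z|\le r).$$
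*If $X$ is periodic, the functions $x\mapsto f(x+z)-f(x)$, $|z|\le r$, are invariant under a sublattice of finite index.*

*Proof.* Fix a basis $a_1,\dots,a_d$ of $L$. Choose a box $K=\{\sum n_ia_i:n_i\in\mathbb Z,\ |n_i|\le n\}$ with $n\ge3$ that contains all lattice vectors of length at most $\max(r,2\mu+2)$. We may assume that $\eta$ is small in terms of $K$. By Lemma 4, we may assume that $X$ is $(r_1,\eta)$-close, with $r_1$ large in terms of $K$. In this proof, $C$ depends only on $K$ and the basis.

A *patch* is a map $\varphi:K\to X$ such that $|\varphi(z)-\varphi(0)-Rz|\le\eta$ on $K$ for some orthogonal $R$. Two patches that agree on $\{0,a_1,\dots,a_d\}$ differ everywhere by at most $C\eta<1$, so they are equal.

For $p\in X$ and an orthogonal automorphism $U$ of $L$, let $\varphi_{p,U}(z)$ be the unique point of $X$ within $\eta$ of $p+R_pUz$. This is a patch.

*Claim.* Let $\varphi$ be a patch, $a\in\{0,\pm a_1,\dots,\pm a_d\}$ and $p=\varphi(a)$. Then for some $U$ we have $\varphi_{p,U}(z)=\varphi(z+a)$ whenever $z,z+a\in K$.

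Indeed, $\varphi(a+a_j)$ is within $2\eta$ of $p+Ra_j$, and within $\eta$ of $p+R_pw_j$ for some $w_j\in L$. The Gram matrices of $(a_j)$ and $(w_j)$ therefore differ by at most $C\eta$. Only finitely many tuples $(w_j)$ can occur, so for small $\eta$ the Gram matrices are equal. Thus $Ua_j=w_j$ defines an orthogonal automorphism of $L$, and $\|R-R_pU\|\le C\eta$. The two points in the claim are then within $C\eta<1$ of each other, so they coincide.

For $a=\pm a_i$, denote by $\sigma_a\varphi$ the unique patch given by the claim. Comparing values on $\{0,a_1,\dots,a_d\}$ shows that the $\sigma_a$ commute and that $\sigma_{-a}=\sigma_a^{-1}$. They therefore define an action $x\mapsto\sigma_x$ of $L$ on patches. Induction on $\sum|n_i|$ gives $(\sigma_z\varphi)(0)=\varphi(z)$ for $z=\sum n_ia_i\in K$.

Fix a patch $\varphi$ and put $f(x)=(\sigma_x\varphi)(0)$. Then $f(x+z)=(\sigma_x\varphi)(z)$ for $z\in K$. This gives the estimate and the Lipschitz property.

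Suppose $p'\in X\setminus f(L)$, and let $p$ be a point of $f(L)$ nearest to $p'$. By the claim with $a=0$, the image of some $\varphi_{p,U}$ lies in $f(L)$. If $|p-p'|\le\mu+1$, that image contains $p'$, which is impossible. Otherwise, take the point of the segment $[p,p']$ at distance $\mu+1$ from $p$. The image contains a point within $\mu+\eta$ of it, which is nearer to $p'$ than $p$ is. This is also impossible, so $f$ is onto.

Finally, if $X$ is periodic, there are finitely many patches modulo its periods. The action of $L$ descends to this finite set, and its kernel is the required sublattice. ∎

## 5. An operator identity

From now on assume (c). Put $\Lambda=\langle M_0\rangle$, which has finite index in $L$, and fix a basis $b_1,\dots,b_d$ of $\Lambda$.

Let $\mathcal A$ be the ring of finite real sums $a=\sum_{z\in\Lambda}a_zT_z$ of the shifts $(T_zu)(x)=u(x+z)$. Write
$$\|a\|_1=\sum_z|a_z|,\qquad D_z=T_z-1,\qquad D_i=D_{b_i}.$$
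The ideal $\mathcal I=\{a:\sum a_z=0\}$ is generated by the $D_i$. Since $D_{z+w}=D_z+D_w+D_zD_w$, there are real linear combinations $\partial_1,\dots,\partial_d$ of the $D_i$, also generating $\mathcal I$, such that
$$D_z\equiv\sum_iz_i\partial_i\pmod{\mathcal I^2}.\tag{3}$$
Here the $z_i$ are Cartesian coordinates. It follows that $\mathcal I^2$ consists exactly of the operators that annihilate affine functions.

An element $\ell=\sum\ell_ie_i$ of $\mathcal A^d$ acts on fields $u:\Lambda\to\mathbb R^d$ by $\ell u=\sum\ell_iu_i$. For $v\in M_0$ define $E_v\in\mathcal A^d$ by
$$E_vu=v\cdot D_vu.$$
This is the linearised change in length of a contact in direction $v$. Consider the modules
$$\mathcal N=\sum_{v\in M_0}\mathcal IE_v\ \subset\ \mathcal P=\mathcal I^2\mathcal A^d.$$
Thus $\mathcal P$ consists of the operators that annihilate affine fields.

**Lemma 6.** *There is $p\in\mathcal A$ with $p\equiv1\pmod{\mathcal I}$, $\|1-p\|_1\le\frac12$ and $p\mathcal P\subset\mathcal N$.*

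*Proof.* Let $\mathcal J$ be the ideal $\{a:a\mathcal P\subset\mathcal N\}$. For a unitary character $\chi$ of $\Lambda$, put $\hat a(\chi)=\sum a_z\chi(z)$. We first show that for each $\chi$, some $a\in\mathcal J$ has $\hat a(\chi)\ne0$.

*The case $\chi\ne1$ uses rigidity.* If the vectors $v\in M_0$ with $\chi(v)\ne1$ lay in a hyperplane $H$, then $\chi$ would be trivial on $\langle M_0\setminus H\rangle=\Lambda$. So there are independent $v_1,\dots,v_d\in M_0$ with $\chi(v_i)\ne1$. Put $a=\prod_iD_{v_i}$, so that $\hat a(\chi)\ne0$. As $d\ge2$,
$$av_i=\Big(\prod_{j\ne i}D_{v_j}\Big)E_{v_i}\in\mathcal N\qquad\text{for each }i.$$
Hence $a\mathcal A^d\subset\mathcal N$, and $a\in\mathcal J$.

*The case $\chi=1$ uses perfection.* By (3), $E_v\equiv\sum_{i,j}v_iv_j\partial_ie_j\pmod{\mathcal P}$, where $v_i$ now denotes a coordinate of $v$. Since $M_0$ is perfect, each $\omega_{ij}=\partial_ie_j+\partial_je_i$ is congruent modulo $\mathcal P$ to a real linear combination of the $E_v$. Thus $\partial_k\omega_{ij}\in\mathcal N+\mathcal I\mathcal P$. The identity
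$$2\partial_i\partial_je_k=\partial_i\omega_{jk}+\partial_j\omega_{ik}-\partial_k\omega_{ij}$$
gives $\mathcal P=\mathcal N+\mathcal I\mathcal P$. So the finitely generated module $\mathcal P/\mathcal N$ equals $\mathcal I(\mathcal P/\mathcal N)$. By Nakayama's lemma, some $a\equiv1\pmod{\mathcal I}$ annihilates it. This $a$ lies in $\mathcal J$ and has $\hat a(1)=1$.

The character torus is compact, so finitely many $a^{(j)}\in\mathcal J$ have no common zero on it. With $a^*=\sum a_zT_{-z}$, the element $p_0=\sum_j(a^{(j)})^*a^{(j)}\in\mathcal J$ has $\hat p_0>0$ everywhere.

The smooth, real, even function $1/\hat p_0$ has real, absolutely summable Fourier coefficients. Multiplying $p_0$ by truncations of this series gives elements of $\mathcal J$ that tend to 1 in $\|\cdot\|_1$. Dividing a sufficiently late one by the sum of its coefficients gives $p$. ∎

Let $\Pi$ be the half-open parallelepiped spanned by the $b_i$. Choose a smooth, compactly supported $\psi$ such that the interpolation
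$$\mathcal F[u](y)=\sum_{x\in\Lambda}\psi(y-x)u(x)$$
reproduces affine functions. For example, take the product of hat functions in the coordinates of the basis $(b_i)$, and convolve it with an even mollifier. Define $\ell\in\mathcal A^d$ by
$$(\ell u)(x)=\frac1{\operatorname{vol}\Pi}\int_{x+\Pi}\operatorname{div}\mathcal F[u].$$

By eutaxy, $I=\sum_{v\in M_0}\alpha_vvv^T$ with all $\alpha_v>0$. On an affine field with linear part $G$, both $\ell$ and $\sum\alpha_vE_v$ take the value $\operatorname{tr}G$. Their difference therefore lies in $\mathcal P$. Lemma 6 now provides $k_v,m_{ijkv}\in\mathcal A$ such that
$$p\ell=\sum_vk_vE_v,\qquad k_v\equiv\alpha_v\pmod{\mathcal I},\tag{4}$$
$$pD_iD_je_k=\sum_vm_{ijkv}E_v.\tag{5}$$

## 6. Proof of (c) ⇒ (d)

Fix $r\ge2\max|b_i|$ so large that the following depend only on the values $u(z)$ with $|z|\le r$:

- the function $\mathcal F[pu]$ on a neighbourhood of $\overline\Pi$;
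- every individual term that occurs when (4) and (5) are applied to $u$ and evaluated at 0.

Let $0<\eta<1$, to be chosen small, and take $\varepsilon$ and $f:L\to X$ from Lemma 5. **All constants below, including implied ones, are independent of $\eta$, $X$ and $B$.**

We first restrict $f$ to one coset of $\Lambda$, which we identify with $\Lambda$ by translation. For $x\in\Lambda$ and $v\in M_0$ define
$$g_v(x)=\tfrac12\big(|D_vf(x)|^2-1\big),\qquad g=\sum_vg_v,\qquad h(x)=\sum_{i,j}|D_iD_jf(x)|,$$
$$s(x)=\min_{R\text{ orthogonal}}\ \max_{z\in\Lambda,\ |z|\le r}|f(x+z)-f(x)-Rz|.$$
Then $s\le\eta$, and $g_v$ and $h$ are bounded by a constant. The points $f(x+v)$ and $f(x)$ are distinct and $X$ is a packing, so $g_v\ge0$.

Put
$$F=\mathcal F[pf],\qquad J(x)=\frac1{\operatorname{vol}\Pi}\int_{x+\Pi}|\det\nabla F|.$$

### Step 1. Three local estimates

Fix $x$ and a map $R$ attaining $s(x)$. Define $u$ by
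$$f(x+z)=f(x)+R\big(z+u(z)\big).$$
Then $|u(z)|\le s(x)$ for $|z|\le r$. For $|z|,|z+v|\le r$ we have
$$g_v(x+z)=E_vu(z)+O(s(x)^2).\tag{6}$$
Since $p\equiv1\pmod{\mathcal I}$, the operator $p$ preserves the linear part of an affine map. Hence, for $y\in\Pi$,
$$\nabla F(x+y)=R\big(I+\nabla\mathcal F[pu](y)\big),\qquad\nabla\mathcal F[pu](y)=O(s(x)).\tag{7}$$

For small $\eta$, expanding the determinant gives $J(x)=1+(p\ell u)(0)+O(s(x)^2)$. By (4) and (6),
$$J(x)=1+\sum_v(k_vg_v)(x)+O(s(x)^2).\tag{8}$$
The map $R$ no longer appears in this formula.

Next, $(pD_iD_jf)(x)=R\,(pD_iD_ju)(0)$. Write $q=1-p$, and split $D_iD_jf=qD_iD_jf+pD_iD_jf$. Then (5) and (6) give
$$h(x)\le\sum_z|q_z|\,h(x+z)+C\sum_{|z|\le r}g(x+z)+Cs(x)^2.\tag{9}$$

Finally, define a linear map $G$ by $Gb_i=D_if(x)$. Its norm is bounded by a constant. For $z=\sum n_ib_i$, the operator $D_z-\sum n_iD_i$ lies in $\mathcal I^2$. So there is a fixed $r'$ such that
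$$|f(x+z)-f(x)-Gz|\le Ch^*(x)\quad(|z|\le r),\qquad\text{where } h^*(x)=\sum_{|w|\le r'}h(x+w).$$
Taking $z=v\in M_0$ gives $|v^T(G^TG-I)v|\le C(g(x)+h^*(x))$. By perfection, $\|G^TG-I\|$ satisfies a bound of the same form. Polar decomposition gives an orthogonal map within $\|G^TG-I\|$ of $G$ in operator norm. Therefore
$$s(x)\le Cg(x)+C\sum_{|w|\le r'}h(x+w).\tag{10}$$

### Step 2. Boundary terms

For small $\eta$, (7) shows that all singular values of $\nabla F$ are at least $\frac12$ everywhere. Hadamard's global inverse theorem states that a $C^1$ map $\mathbb R^d\to\mathbb R^d$ whose derivative has a uniformly bounded inverse is a diffeomorphism. So the cells $F(x+\Pi)$ are pairwise disjoint. Each has volume $J(x)\operatorname{vol}\Pi\ge2^{-d}\operatorname{vol}\Pi$ and lies within distance $C$ of $f(x)$.

Let $B$ be a ball of radius $t\ge1$. Put $W=\{x\in\Lambda:f(x)\in B\}$, and write $[\phi]=\sum_{x\in W}\phi(x)$. By disjointness of the cells, $W$ is finite and
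$$[J]\le\frac{\operatorname{vol}B}{\operatorname{covol}\Lambda}+Ct^{d-1}.\tag{11}$$

Fix $z\in\Lambda$. If $x$ lies in exactly one of $W$ and $W+z$, its cell lies in a shell of bounded width around $\partial B$. There are $O_z(t^{d-1})$ such cells. Hence, for bounded $\phi$,
$$[T_z\phi]=[\phi]+O_z\big(\|\phi\|_\infty t^{d-1}\big).\tag{12}$$

### Step 3. Summation

Sum (9) over $W$, and use (12) and $\|q\|_1\le\frac12$ to absorb the first term on the right. Since $s^2\le\eta s$, this gives
$$[h]\le C[g]+C\eta[s]+Ct^{d-1}.$$
Summing (10) then gives $[s]\le C[g]+C\eta[s]+Ct^{d-1}$. For small $\eta$ it follows that
$$[s]\le C[g]+Ct^{d-1}.\tag{13}$$

The coefficients of $k_v$ sum to $\alpha_v$, so (12) gives $[k_vg_v]=\alpha_v[g_v]+O(t^{d-1})$. Summing (8), we obtain
$$[J]\ge\#W+(\min_v\alpha_v)[g]-C\eta[s]-Ct^{d-1}.$$
Combine this with (11) and (13), and fix $\eta$ small enough. For some $c>0$,
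$$\#W+c[s]\le\frac{\operatorname{vol}B}{\operatorname{covol}\Lambda}+Ct^{d-1}.$$

Add these inequalities over the $[L:\Lambda]$ cosets. Since $f$ is onto,
$$\#(X\cap B)+c\sum_{x\in L,\ f(x)\in B}s(x)\ \le\ \frac{\operatorname{vol}B}{\operatorname{covol}L}+Ct^{d-1}.\tag{14}$$
This proves (d), with an additional stability term.

### Step 4. The equality case

Let $X$ be periodic with the same density as $L$. By Lemma 5, $s$ is periodic on $L$. As $f$ is Lipschitz, the preimage of $B(f(0),t)$ contains $L\cap B(0,c't)$ for some $c'>0$. If $s$ were not identically zero, the sum in (14) would grow like $t^d$, which is impossible. So $s\equiv0$.

On each coset of $\Lambda$, the map $f$ then has vanishing second differences and is affine with orthogonal linear part. These linear parts agree, because $f$ is Lipschitz on $L$. Thus $X$ is a union of $[L:\Lambda]$ translates of one lattice $R\Lambda$. This completes the proof of Theorem 2. ∎

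## 7. Proof of Corollary 3

A finite set containing an extreme set is extreme. So it suffices to find a rigid extreme subset $S\subset M$.

Given $S$ and a hyperplane $H$, put $\Gamma=\langle S\setminus H\rangle$ and $U=\operatorname{span}(S\setminus\Gamma)$. Then $U\subset H$, and $S$ is rigid exactly when $U=0$ for every $H$. We use one observation:
$$\text{if }w\in S\setminus\Gamma\text{ and }v,\,w-v\in S,\text{ then }v\in U.\tag{15}$$
Indeed, $w\in U$, and at least one of $v$ and $w-v$ lies outside $\Gamma$.

**Root systems.** Let $S$ be an irreducible root system of type $A$, $D$ or $E$ and rank $d$. It is extreme [Ma, Chapter 4]. A root not orthogonal to $U$ is non-orthogonal to some $w\in S\setminus\Gamma$. Up to sign, it equals $w$ or makes an angle of $60^\circ$ with $w$. By (15), it lies in $U$. Thus $S\subset U\cup U^\perp$, and irreducibility forces $U=0$.

Hence (c) holds whenever $M$ contains a scaled copy of such a system. This covers the root lattices and $D_d^+$.

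The lattices $\Lambda_9,\Lambda_{15},\Lambda_{16},\Lambda_{19},\Lambda_{20},\Lambda_{21}$ arise by Construction B from codes of minimum weight 8. The Leech lattice $\Lambda_{24}$ contains such a lattice with the same minimum [CS, Chapter 5]. In each case the vectors $\pm2e_i\pm2e_j$ are minimal, and they form a scaled root system $D_d$.

**Neighbours.** For the remaining lattices take $S=M$. Their minimal vectors form spherical 4-designs, so $M$ is extreme by Venkov's theorem [Ve]. Call $v\in M$ a *neighbour* of $w\in M$ if their angle is $60^\circ$; then $w-v\in M$. If $M$ is not rigid, (15) gives $w\in M$ and a vector $a\ne0$ orthogonal to $w$ and to all its neighbours. We rule this out.

Suppose $L$ is integral with even minimal squared length $m$, and $M$ is a spherical $(2k+2)$-design. Every $v\in M$ with $a\cdot v\ne0$ has $|v\cdot w|\le m/2-1$. Evaluating spherical moments therefore gives
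$$\frac{(2k-1)m^2}{d+2k}=\frac{\sum_{v\in M}(a\cdot v)^2(v\cdot w)^{2k}}{\sum_{v\in M}(a\cdot v)^2(v\cdot w)^{2k-2}}\le\Big(\frac m2-1\Big)^2.$$
This inequality fails in each of the following cases, with design strengths taken from [Ve].

| Lattice | $m$ | Design strength | $k$ | Left side | Right side |
|---|---|---|---|---|---|
| $K_{12}$ | 4 | 5 | 1 | $8/7$ | 1 |
| extremal, $d=32$ | 4 | 7 | 2 | $4/3$ | 1 |
| extremal, $d=48$ | 6 | 11 | 4 | $9/2$ | 4 |

Finally, for $k=1,2$ we have $\Lambda_{24-k}=\Lambda_{24}\cap V^\perp$, where $V$ is spanned by a sublattice $\sqrt2A_k$ [CS, Chapter 6]. The orthogonal projection $\pi$ onto $V$ maps $\Lambda_{24}$ into $(\sqrt2A_k)^*$. So $\pi v=0$ or $|\pi v|^2\ge\frac14$ for every $v\in\Lambda_{24}$.

Let $w\in\Lambda_{24-k}$ be minimal, and let $v$ range over its 4600 neighbours in $\Lambda_{24}$. The vectors $v-w/2$ form a spherical 7-design of radius $\sqrt3$ in $w^\perp\cong\mathbb R^{23}$ [DGS]. For any $a\ne0$ orthogonal to $w$ and $V$, it follows that
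$$\frac{\sum_v(a\cdot v)^2|\pi v|^2}{\sum_v(a\cdot v)^2}=\frac{3k}{25}<\frac14.$$
So some neighbour $v$ has $\pi v=0$ and $a\cdot v\ne0$. This neighbour lies in $\Lambda_{24-k}$, which proves rigidity for $\Lambda_{22}$ and $\Lambda_{23}$. ∎

## 8. Questions left open

We have not determined the least dimension in which an extreme lattice fails to be periodic extreme, or whether every strongly perfect lattice satisfies (c). For the densest known lattices in dimensions 10, 11, 13, 14, 17 and 18, Theorem 2 reduces local optimality to a finite computation, which we have not carried out. Our proof gives no numerical value for $\varepsilon$.
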